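# On quantum Lie algebras of arbitrary Lie bialgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum Lie algebra is a deformation of a Lie algebra $\mathfrak g$ inside a quantized enveloping algebra, stable under the quantum adjoint action. For the Drinfeld–Jimbo quantization of a simple Lie algebra it is known to exist and to be $q$-antisymmetric. We treat arbitrary finite-dimensional Lie bialgebras. Their Etingof–Kazhdan quantization contains a quantum Lie algebra if and only if their Atiyah class vanishes. For every coboundary Lie bialgebra the quantum Lie algebra can be chosen $q$-antisymmetric. The example of $\mathfrak{gl}_n\ltimes\mathbb C^n$ shows that existence alone does not imply $q$-antisymmetry.

## 1 Introduction

Every Lie bialgebra $\mathfrak g$ has a quantized enveloping algebra [EK1], and one may ask whether $\mathfrak g$ itself survives inside it. Delius and Hüffmann [DH] studied this for the Drinfeld–Jimbo quantization of a simple $\mathfrak g$. They defined a quantum Lie algebra as an adjoint submodule deforming $\mathfrak g$, with the adjoint action as its bracket. Their theorem, stated for $a_n$ and $c_2$, says that this bracket is antisymmetric when the exchange of its arguments is accompanied by $q\mapsto q^{-1}$.

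Delius and Gould [DG] proved existence and $q$-antisymmetry for all simple $\mathfrak g$, again in the Drinfeld–Jimbo case. Their proof uses complete reducibility and the multiplicity of $\mathfrak g$ in $\mathfrak g\otimes\mathfrak g$. For triangular quantizations, quantum Lie algebras are obtained by twisting, see [ADMW].

The most desirable extension would say that every Lie bialgebra has a $q$-antisymmetric quantum Lie algebra. Both halves of this statement turn out to be false. We prove the following.

1. A quantum Lie algebra exists exactly when the finite linear system (2.1) has a solution. There is no obstruction beyond first order (Theorem 5).
2. Every coboundary Lie bialgebra, in particular every quasitriangular one, has a $q$-antisymmetric quantum Lie algebra. The reason is the identity $b\circ a=S^{-1}(a)\circ b$. For semisimple $\mathfrak g$ this identity holds in every quantum Lie algebra of every quantization (Theorem 8).
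3. There are Lie bialgebras which have quantum Lie algebras, but no $q$-antisymmetric one in any quantization (Theorem 9).

Bicovariant differential calculus [W] gives another approach, in which the submodule must also satisfy a coideal condition. Equation (2.1) appears there as the bicovariance of a preconnection [BM, MT], and an associative calculus requires that preconnection to be flat. We need no flatness. The Atiyah class of a Lie bialgebra was studied at the classical level in [LV, H], and our main classical input is the theorem of Calaque, Căldăraru and Tu [CCT].

Section 2 collects the results that we quote, and section 3 gives a small example. Section 4 contains the general theory and section 5 the counterexamples.

## 2 Preliminaries

Let $\mathfrak g$ be a finite-dimensional complex Lie bialgebra with bracket $\mu$ and cobracket $\delta$. Put $K=\mathbb C[[h]]$ and $q=e^h$. Modules over $K$ are topologically free, tensor products are completed, and $\equiv$ means equality modulo $h$.

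We write tensors as $t=t'\otimes t''$, omitting sums, and put $t^T=t''\otimes t'$ and $a\wedge b=a\otimes b-b\otimes a$. A dot denotes the action of $\mathfrak g$ on tensors, and $\Delta_0,S_0,\mathrm{ad}$ are the classical operations of $U(\mathfrak g)$. We call $\mathfrak g$ *coboundary* if $\delta(x)=x\cdot r$ for some $r\in\Lambda^2\mathfrak g$.

A *quantization* of $\mathfrak g$ is a Hopf algebra $U$ over $K$ with $U/hU=U(\mathfrak g)$ and $(\Delta-\Delta^T)/h\equiv\delta$ on $\mathfrak g$. Its adjoint action is $x\circ y=x_{(1)}yS(x_{(2)})$.

Symmetrization identifies the $\mathfrak g$-modules $U(\mathfrak g)$ and $\bigoplus_kS^k\mathfrak g$. Let $\pi:U(\mathfrak g)\to\mathfrak g$ be the resulting projection. Call $t\in U(\mathfrak g)^{\otimes2}$ a *cocycle* if
$$t\otimes1+(\Delta_0\otimes1)t=1\otimes t+(1\otimes\Delta_0)t.$$
Every cocycle is uniquely the sum of an element of $\Lambda^2\mathfrak g$ and an element $\partial y=\Delta_0y-y\otimes1-1\otimes y$ with $\pi(y)=0$ [K, Ch. XVIII].

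The *Atiyah class* of $\mathfrak g$ vanishes precisely when there is a linear map $\Gamma:\mathfrak g\to\mathfrak g\otimes\mathfrak g$ with
$$\Gamma([x,a])-x\cdot\Gamma(a)=\delta(x)'\otimes[\delta(x)'',a]\qquad\forall x,a\in\mathfrak g.\tag{2.1}$$

Let $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ be the double, with $[x,\xi]=x\cdot\xi+(\xi\otimes1)\delta(x)$. For dual bases $e_i,e^i$ we have $\delta(x)=x\cdot\sum e_i\otimes e^i$ in $\mathfrak d\otimes\mathfrak d$. Put
$$\Omega=\sum(e_i\otimes e^i+e^i\otimes e_i),\qquad M_+=U(\mathfrak d)/U(\mathfrak d)\mathfrak g,\qquad M_-=U(\mathfrak d)/U(\mathfrak d)\mathfrak g^*,$$
and let $1_\pm$ be the generators of $M_\pm$. The theorem of [CCT] states that if the action of $\mathfrak g$ on $\mathfrak d/\mathfrak g$ extends to a $\mathfrak g$-equivariant linear map $\mathfrak d\to\mathrm{End}(\mathfrak d/\mathfrak g)$, then the degree filtration of $M_+$ splits over $\mathfrak g$.

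We now recall the construction of [EK1, §§1–4]. Fix an even Drinfeld associator $\Phi$ [D2]. It satisfies $\Phi^{321}=\Phi^{-1}$. With this associator and $\beta=\mathrm{flip}\circ e^{h\Omega/2}$, the $\mathfrak d$-modules form a braided category with morphism spaces $\mathrm{Hom}_{\mathfrak d}(X,Y)[[h]]$. Associators are suppressed in compositions.

The morphisms $i_\pm:M_\pm\to M_\pm\otimes M_\pm$, $1_\pm\mapsto1_\pm\otimes1_\pm$, are coassociative. The module $P=M_+\otimes M_-$ is free over $U(\mathfrak d)$ on $p=1_+\otimes1_-$. Put
$$c=(1\otimes\beta\otimes1)(i_+\otimes i_-):P\to P\otimes P,\qquad c(p)=J(p\otimes p).$$
Then $U(\mathfrak d)[[h]]$ is a quasitriangular Hopf algebra with
$$\Delta=J^{-1}\Delta_0J,\qquad R=(J^T)^{-1}e^{h\Omega/2}J=1+h\sum e_i\otimes e^i+O(h^2).$$
Its antipode is conjugate to $S_0$.

For $x\in U(\mathfrak d)[[h]]$ let $x^\sharp$ be the endomorphism of $P$ with $p\mapsto xp$. Let $\lambda=i_+\otimes1:P\to M_+\otimes P$. The elements $x$ such that $x^\sharp=(1\otimes y)\lambda$ for a morphism $y:P\to M_-$ form a Hopf subalgebra $U_+$. This is the *Etingof–Kazhdan quantization* $U_h(\mathfrak g)$. A Hopf subalgebra $U_-$ is defined symmetrically, and $R\in U_+\otimes U_-$. Coassociativity and the counits of $M_\mp$ give
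$$\lambda x^\sharp=(1\otimes x^\sharp)\lambda\quad(x\in U_+),\qquad x1_\pm=\epsilon(x)1_\pm\quad(x\in U_\pm).\tag{2.2}$$

## 3 The $ax+b$ example

Let $U$ be generated by a primitive element $z$ and an element $x$ with
$$[z,x]=x,\qquad\Delta(x)=x\otimes q^{-z}+1\otimes x.$$
Its cobracket $\delta(x)=z\wedge x$ is not a coboundary. Since $x\circ y=[x,y]q^z$, the span of $x$ and $z$ is not stable under the adjoint action. But $Z=(1-q^{-z})/(1-q^{-1})$ satisfies
$$Z\circ x=x,\qquad x\circ Z=-x,\qquad x\circ x=Z\circ Z=0,$$
and the span of $x$ and $Z$ is stable.

Now take two generators $x_\pm$ with
$$[z,x_\pm]=x_\pm,\qquad x_-x_+=q\,x_+x_-,\qquad\Delta(x_\pm)=x_\pm\otimes q^{\mp z}+1\otimes x_\pm.\tag{3.1}$$
The same recipe would build $Z$ from $q^{-z}$ for the sake of $x_+$, and from $q^{z}$ for the sake of $x_-$. Section 5.1 shows that this conflict cannot be avoided.

## 4 General structure

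### 4.1 $q$-conjugation

**Definition 1.** An additive map $j$ of $K$-modules is *$q$-linear* if $j(f(h)a)=f(-h)j(a)$. A *$q$-conjugation* of a module is a $q$-linear involution $\equiv\mathrm{id}$. A $q$-conjugation $\sim$ of a quantization must also be multiplicative and satisfy $\Delta(\tilde x)=(\sim\otimes\sim)\Delta^T(x)$.

In the last case $S\sim\;=\;\sim S^{-1}$. Hence $\tilde S=\;\sim S$ and $\omega=\;\sim S^2$ are involutions, and as in [DH]
$$\tilde S=S\omega=\omega S^{-1},\qquad\tilde S(x\circ y)=\omega(x)\circ\tilde S(y).\tag{4.1}$$

Write $\chi=\sum[e_i,e^i]=\chi_++\chi_-$ with $\chi_+\in\mathfrak g^*$ and $\chi_-\in\mathfrak g$. The next lemma is essentially known, see [EH] for (a) and [EK3] for (b). We prove it in the form needed here.

**Lemma 1.** *(a) The substitution $h\mapsto-h$ is a $q$-conjugation of $U_h(\mathfrak g)$.*

*(b) $S^2=\exp(\frac h2\,\mathrm{ad}\,\chi)$.*

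*Proof.* The functional $\chi_+=\mathrm{tr}\,\mathrm{ad}$ is a character of $\mathfrak g$, so $\mathrm{ad}\,\chi_+$ preserves both $\mathfrak g$ and $\mathfrak g^*$. The same holds for $\chi_-$. Hence $[\chi_+,\chi_-]=0$. Moreover $\mathrm{ad}\,\chi_\pm$ are derivations of the Manin triple, so they annihilate $J$. The Casimir element $C=\sum(e_ie^i+e^ie_i)$ satisfies
$$C1_\pm=\pm\chi_\pm1_\pm,\qquad\Delta_0C=C\otimes1+1\otimes C+2\Omega.$$
Thus $e^{h\Omega/2}p=\gamma p$ with $\gamma=e^{h(C-\chi_++\chi_-)/4}$. Also $\Delta_0(\gamma)=e^{h\Omega/2}(\gamma\otimes\gamma)$, and $\gamma\otimes\gamma$ commutes with $J$.

(a) Let $\beta_-=\beta_{M_-,M_+}$ and $p_-=1_-\otimes1_+$. Since $\Phi$ is even, $\tilde c=(1\otimes\beta_-^{-1}\otimes1)(i_+\otimes i_-)$. Since $\Phi^{321}=\Phi^{-1}$, reversing all tensor factors turns $c$ into $c_-=(1\otimes\beta_-\otimes1)(i_-\otimes i_+)$. Therefore $c_-(p_-)=J^T(p_-\otimes p_-)$.

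Naturality of the braiding gives $\tilde c\,\beta_-=(\beta_-\otimes\beta_-)c_-$. Evaluating at $p_-$ yields $\Delta_0(\gamma)\tilde J=J^T(\gamma\otimes\gamma)$, that is, $\tilde J=e^{-h\Omega/2}J^T$. So $\sim$ reverses the coproduct. It preserves $U_+$ because $\tilde\lambda=\lambda$.

(b) The element $u_0=S(R'')R'$ implements $S^2$ and satisfies $\Delta(u_0)=(R^TR)^{-1}(u_0\otimes u_0)$ [D1]. As $R^TR=J^{-1}e^{h\Omega}J$, the element $G=e^{hC/2}u_0$ is grouplike, and $G^{-1}=S(G)=e^{hC/2}R'S(R'')$. By (2.2),
$$G1_\pm=e^{\pm hC/2}1_\pm=e^{h\chi/2}1_\pm.$$
Thus $e^{-h\chi/2}G$ is grouplike and fixes $1_\pm$. If it equals $1+h^ny+\dots$, then $y$ is primitive and kills $1_\pm$, so $y\in\mathfrak g\cap\mathfrak g^*=0$. Hence $G=e^{h\chi/2}$. $\square$

### 4.2 Quantum Lie algebras

**Definition 2.** A *quantum Lie algebra* in a quantization $U$ is a $\circ$-submodule $L\subset\ker\epsilon$ with a $K$-basis which reduces modulo $h$ to a basis of $\mathfrak g$. Its bracket is $[a\circ b]=a\circ b$. It is *$q$-antisymmetric* if it has a $q$-conjugation $a\mapsto a^q$ with
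$$[a^q\circ b^q]=-[b\circ a]^q.\tag{4.2}$$

The condition $\epsilon(L)=0$ is automatic if $\mathfrak g=[\mathfrak g,\mathfrak g]$, because $\epsilon(x\circ a)=\epsilon(x)\epsilon(a)$. The definition in [DH] also asks for invariance under $\tilde S$, the tilded Cartan involution and the diagram automorphisms. Only $\tilde S$ is available for general $\mathfrak g$. On an $\tilde S$-invariant $L$ there is the distinguished $q$-conjugation $a^q=-\tilde S(a)$.

**Lemma 2.** *Let $L$ be $\tilde S$-invariant and $a^q=-\tilde S(a)$. Then (4.2) is equivalent to*
$$b\circ a=S^{-1}(a)\circ b\qquad\forall a,b\in L.\tag{4.3}$$
*In any case, the averaged product $\frac12(a\circ b+S^{-1}(b)\circ a)$ is a $q$-antisymmetric module map $L\otimes L\to L$ deforming $\mu$.*

*Proof.* Put $m(a,b)=a\circ b$ and $m^*(a,b)=S^{-1}(b)\circ a$. Both reduce to $\mu$, and both are module maps by the antipode axioms. By (4.1),
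$$m(a^q,b^q)=\omega(S^{-1}a)\circ\tilde S(b)=\tilde S(S^{-1}(a)\circ b)=-m^*(b,a)^q.$$
Since $a\mapsto a^q$ is an involution, the same holds with $m$ and $m^*$ exchanged. Both claims follow. $\square$

The next lemma is a version of the symmetrization used in [DH].

**Lemma 3.** *Let $\varphi$ be an isomorphism of a $U$-module $V$ onto a quantum Lie algebra. Let $j$ be a $q$-conjugation of $V$ with $j(xa)=\omega(x)j(a)$, and put $\varphi^\natural=-\tilde S\varphi j$. Then the image of $\frac12(\varphi+\varphi^\natural)$ is an $\tilde S$-invariant quantum Lie algebra. It satisfies (4.3) if $\varphi(V)$ does.*

*Proof.* By (4.1), $\varphi^\natural$ is a module map. We have $\varphi^\natural\equiv\varphi$, $\epsilon\varphi^\natural=0$ and $\varphi^{\natural\natural}=\varphi$. This proves the first claim.

Equation (4.3) for $\varphi(V)$ reads $\varphi(b)a=S^{-1}(\varphi(a))b$ in $V$, which is linear in $\varphi$. It passes to $\varphi^\natural$ because
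$$\varphi^\natural(b)a=-j\big(S^{-1}(\varphi(jb))\,ja\big),\qquad S^{-1}(\varphi^\natural(a))b=-j\big(\varphi(ja)\,jb\big).\qquad\square$$

### 4.3 Existence

The following lemma takes the place of complete reducibility.

**Lemma 4.** *Let $X$ be a $\mathfrak d$-module and $e$ a $\mathfrak g$-linear idempotent of $X$. Then $X[[h]]$ has a $U_h(\mathfrak g)$-linear idempotent $e_h\equiv e$. It commutes with $\sim$ and with every $\mathfrak d$-endomorphism of $X$ that commutes with $e$.*

*Proof.* Since $M_+\otimes X\cong U(\mathfrak d)\otimes_{U(\mathfrak g)}X$, there is a unique $\mathfrak d$-linear map $e^\flat:M_+\otimes X\to X$ with $e^\flat(1_+\otimes v)=e(v)$. For $v\in X[[h]]$ let $v^\sharp:P\to X$ be the morphism with $p\mapsto v$. Define $\hat e$ by
$$(\hat ev)^\sharp=e^\flat(1\otimes v^\sharp)\lambda.$$
We have $(xv)^\sharp=v^\sharp x^\sharp$, so (2.2) shows that $\hat e$ is $U_+$-linear. By construction $\hat e\equiv e$, and $\hat e$ has the stated commutation properties. The operator $s=2\hat e-1$ satisfies $s^2\equiv1$. Take $e_h=\frac12\big(1+s(s^2)^{-1/2}\big)$. $\square$

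**Theorem 5.** *For a finite-dimensional Lie bialgebra $\mathfrak g$ the following are equivalent.*

*(a) Equation (2.1) has a solution.*

*(b) Some quantization of $\mathfrak g$ contains a quantum Lie algebra.*

*(c) $U_h(\mathfrak g)$ contains an $\tilde S$-invariant quantum Lie algebra.*

*Proof.* Clearly (c) implies (b).

(b)⇒(a). For $a\in L$ write $\Delta(a)=a\otimes1+1\otimes a+h\Gamma_L(a)$, so that $\Gamma_L(a)\in\ker\epsilon\otimes\ker\epsilon$ and $\Gamma_L-\Gamma_L^T\equiv\delta$. In any Hopf algebra,
$$\Delta(x_{(1)}\circ a)(x_{(2)}\otimes1)=x_{(1)}a_{(1)}\otimes x_{(2)}\circ a_{(2)}.$$
Take $x,a\in L$ and expand, using $U\circ L\subset L$. The component in $U\otimes1$ is
$$xa-ax=x\circ a+h\,(\Gamma_L(x)'\circ a)\,\Gamma_L(x)''.\tag{4.4}$$
The component in $U\otimes\ker\epsilon$, divided by $h$, gives
$$\Gamma_L(x\circ a)-x\cdot\Gamma_L(a)\equiv\Gamma_L(x)'\otimes\Gamma_L(x)''\circ a-\Gamma_L(x)''\otimes\Gamma_L(x)'\circ a.$$
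The right side is $\equiv\delta(x)'\otimes[\delta(x)'',a]$. So $\Gamma_L$ modulo $h$ solves (2.1) with values in $U(\mathfrak g)^{\otimes2}$. Apply $\pi\otimes\pi$.

(a)⇒(c). Define $\nabla:\mathfrak d\to\mathrm{End}(\mathfrak g)$ by $\nabla_x=\mathrm{ad}\,x$ and $\nabla_\xi=-(\xi\otimes1)\Gamma$. Equation (2.1) says that $[\mathrm{ad}\,x,\nabla_\xi]=\nabla_{[x,\xi]}$. Taking negative transposes, we obtain the hypothesis of [CCT] for $\mathfrak d/\mathfrak g=\mathfrak g^*$. Hence there is a $\mathfrak g$-linear idempotent $e$ of $M_+$ with image $\mathfrak g^*1_+$.

Let $N$ be the image of $e_h$. It is a $U_+$-module of rank $\dim\mathfrak g$. Put
$$T=h^{-1}(1\otimes e_h)\big((R-1)(1\otimes1_+)\big)\in U_+\otimes N,\qquad T\equiv\sum e_i\otimes e^i1_+.$$
For $x\in U_+$, the relation $\Delta^T(x)R=R\Delta(x)$ and (2.2) give
$$x_{(2)}T'\otimes x_{(1)}T''=T'x\otimes T''.$$

Let $U_+$ act on $N^*$ by $(x\nu)(n)=\nu(S(x)n)$, and put $\varphi(\nu)=(1\otimes\nu)T$. Replacing $x$ by $S(x)$ above gives $\varphi(\nu)S(x)=S(x_{(1)})\varphi(x_{(2)}\nu)$. Therefore $x\circ\varphi(\nu)=\varphi(x\nu)$. Also $\epsilon\varphi=0$, since $(\epsilon\otimes1)R=1$. Thus $\varphi(N^*)$ is a quantum Lie algebra.

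Finally, $N$ is stable under $\sim$. The $q$-conjugation $j(\nu)=\;\sim\nu\sim$ of $N^*$ satisfies $j(x\nu)=\omega(x)j(\nu)$, because $\tilde S=S\omega$. Lemma 3 gives (c). $\square$

**Corollary 6.** *The conditions of Theorem 5 hold if $\mathfrak g$ is coboundary. They also hold for every cobracket on a Lie algebra with a nondegenerate invariant symmetric form.*

*Proof.* In the first case $\Gamma(a)=r'\otimes[a,r'']$ solves (2.1).

In the second case we use the Levi-Civita argument. The map $\Gamma\mapsto\Gamma-\Gamma^T$ is an isomorphism from $\mathfrak g\otimes\mathfrak{so}(\mathfrak g)$ onto $\mathrm{Hom}(\mathfrak g,\Lambda^2\mathfrak g)$. Let $\Gamma$ be the preimage of $\delta$. For fixed $x$, both sides of (2.1) lie in $\mathfrak g\otimes\mathfrak{so}(\mathfrak g)$. Their images are $\delta([x,a])-x\cdot\delta(a)$ and $-a\cdot\delta(x)$, which agree. $\square$

### 4.4 Twisted coproducts

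In this subsection $U=U(\mathfrak g)[[h]]$ as an algebra, and $\Delta=F^{-1}\Delta_0F$ with $F\equiv1$. No cocycle equation is imposed on $F$. The counit is the classical one, since $(\epsilon\otimes1)\Delta_0$ is an inner automorphism. Put
$$Q_0=S_0(F')F'',\qquad\tau_0=(\Delta_0\otimes1)(F)\,(F\otimes1).$$
From $\Delta_0(x)F=F\Delta(x)$ we get $S_0(x_{(1)})Q_0x_{(2)}=\epsilon(x)Q_0$, and hence $S_0(x)Q_0=Q_0S(x)$. In particular $S^2$ is inner. Fix any $u\equiv1$ with $S^2(x)=uxu^{-1}$.

Let $V=\mathfrak g[[h]]$ be the classical adjoint module. Duals are now taken with $S_0$. The map $\ell$ below modifies the twisting map of [ADMW] by an average over cyclic permutations.

**Proposition 7.** *There is a module isomorphism $\ell:(U,\mathrm{ad})\to(U,\circ)$, with $\ell\equiv\mathrm{id}$ and $\ell(\ker\epsilon)=\ker\epsilon$, which has the following property. Let $y:V\to(U,\mathrm{ad})$ be a module map with*
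$$y(b)a=S_0(y(a))b,\tag{4.5}$$
*and let $B(b,a,\nu)=\nu(y(b)a)$ on $V\otimes V\otimes V^*$. Suppose that*
$$B\tau_0\,u^{\otimes3}=B\tau_0,\qquad S_0(u)Q_0u=Q_0\ \text{ on }V.\tag{4.6}$$
*Then $\varphi=\ell y$ satisfies $\varphi(b)a=S^{-1}(\varphi(a))b$. Condition (4.6) holds whenever $u$ is grouplike.*

*Proof.* Call $\tau\in U^{\otimes3}$ *admissible* if $t\tau$ is $\Delta$-invariant for every $\Delta_0$-invariant trilinear form $t$ on any three modules. The element $\tau_0$ is admissible, since it intertwines the iterated coproducts.

A pairing $t$ of two modules is $\Delta$-invariant exactly when $t(xv,w)=t(v,S(x)w)$. In that case $(w,v)\mapsto t(u^{-1}v,w)$ is invariant as well. It follows that
$$\varrho(\tau)=\tau''\otimes\tau'''\otimes\tau'u^{-1}$$
is admissible whenever $\tau$ is. Put
$$\tau=\tfrac13(\tau_0+\varrho\tau_0+\varrho^2\tau_0),\qquad Q=\tfrac12\big(Q_0+S_0(Q_0u)\big).$$
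Applying $S_0$ to $Q_0ux=S_0(Sx)Q_0u$ shows that $S_0(x)Q=QS(x)$. Define
$$\Psi(y)=S_0(\tau')\,\big(\mathrm{ad}(\tau'')y\big)\,\tau''',\qquad\ell(y)=Q^{-1}\Psi(y).$$

Apply admissibility to the form $(\nu,y,w)\mapsto\nu(yw)$ on $U^*\otimes(U,\mathrm{ad})\otimes U$, where the outer copies of $U$ are left regular. This gives
$$S(x_{(1)})\,\ell(\mathrm{ad}(x_{(2)})y)\,x_{(3)}=\epsilon(x)\ell(y),$$
so $\ell(\mathrm{ad}(x)y)=x\circ\ell(y)$. Clearly $\ell\equiv\mathrm{id}$, and $\epsilon\ell$ is a unit times $\epsilon$.

Now assume (4.5) and (4.6). Since $\varrho^3\tau_0=\tau_0(u^{-1})^{\otimes3}$, we have $B\tau=B\varrho(\tau)$. By (4.5),
$$B\tau(b,a,\nu)=\nu\big(S_0(\tau''')\,y(\tau'b)\,\tau''a\big)=\nu\big(S_0(\Psi y(a))\,b\big),$$
while
$$B\varrho(\tau)(b,a,\nu)=\nu\big(S_0(u)^{-1}\,\Psi y(b)\,a\big).$$
Moreover $S^{-1}(x)=S_0(QxQ^{-1})$, and (4.6) gives $S_0(Qu)=Q$ on $V$. Therefore
$$S^{-1}(\varphi(a))b=S_0(Q)^{-1}S_0(\Psi y(a))b=S_0(Qu)^{-1}\Psi y(b)\,a=\varphi(b)a.$$

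If $u$ is grouplike, the first part of (4.6) follows from the invariance of $B\tau_0$. The second follows from $S_0(u)Q_0=Q_0S(u)=Q_0u^{-1}$. $\square$

### 4.5 $q$-antisymmetry

**Theorem 8.** *(a) If $\mathfrak g$ is coboundary, then $U_h(\mathfrak g)$ contains an $\tilde S$-invariant quantum Lie algebra satisfying (4.3). It is $q$-antisymmetric with $a^q=-\tilde S(a)$.*

*(b) If $\mathfrak g$ is semisimple, then every quantization of $\mathfrak g$ contains a quantum Lie algebra, and every quantum Lie algebra in it satisfies (4.3). In particular all $\tilde S$-invariant ones are $q$-antisymmetric.*

*Proof of (a).* *Step 1.* We bring $U_h(\mathfrak g)$ into the form of section 4.4. Such presentations are known from [EK1, EH], but we need an explicit one.

The space $\mathfrak p=\{\xi-(\xi\otimes1)r:\xi\in\mathfrak g^*\}$ is a $\mathfrak g$-stable complement to $\mathfrak g$ in $\mathfrak d$. Hence $U(\mathfrak d)=\bigoplus_kS^k(\mathfrak p)\,U(\mathfrak g)$ as a $U(\mathfrak g)$-bimodule. Let $e$ be the projection onto $U(\mathfrak g)$, and apply Lemma 4 to the left regular module $U(\mathfrak d)$. The idempotent $e_h$ commutes with right multiplication by $U(\mathfrak g)$.

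Put $\eta=e_h(1)$. Reduction modulo $h$ shows that $\eta$ freely generates the image of $e_h$, both over $U_+$ on the left and over $U(\mathfrak g)[[h]]$ on the right. So $x\eta=\eta\,\psi(x)$ defines an algebra isomorphism $\psi:U_+\to U(\mathfrak g)[[h]]$. It is $\equiv\mathrm{id}$ and commutes with $\sim$. Define $F\in U(\mathfrak g)^{\otimes2}[[h]]$ by
$$(e_h\otimes e_h)\big(J^{-1}\Delta_0(\eta)\big)=(\eta\otimes\eta)F^{-1}.$$
Multiplying on the left by $\Delta(x)$ gives $(\psi\otimes\psi)\Delta(x)=F^{-1}\Delta_0(\psi x)F$.

*Step 2.* We choose $u$. Put $H=\frac12[r',r'']$ and $k=e^{hH}$. Applying the bracket to $x\cdot r=x\cdot\sum e_i\otimes e^i$ shows that $\mathrm{ad}\,H=\frac12\mathrm{ad}\,\chi$ on $\mathfrak g$. Thus $\alpha=\exp(\frac h2\mathrm{ad}\,\chi)$ restricts to conjugation by $k$ on $U(\mathfrak g)[[h]]$. By Lemma 1 it restricts to $S^2$ on $U_+$.

Define $v\in U(\mathfrak g)[[h]]$ by $e_h(\alpha\eta)=\eta v$. Applying $e_h\alpha$ to $x\eta=\eta\,\psi(x)$ gives
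$$\psi(S^2x)\,v=v\,k\,\psi(x)\,k^{-1}.$$
We take $u=vk$.

*Step 3.* We verify (4.6) for the inclusion $y:V\to U$, which clearly satisfies (4.5). Since $\mathrm{ad}\,H$ preserves $\delta$, the bivector $w=H\cdot r$ is invariant, and $\alpha(r)=r+hw$.

The elements $w_\xi=(\xi\otimes1)w$ form an ideal $I$. The expression $\zeta([w_\xi,w_\theta])$ is antisymmetric in $\xi,\theta$. By invariance of $w$ it is symmetric in $\theta,\zeta$. It therefore vanishes, and $I$ is abelian.

Extend a basis of $I$ to a basis of $\mathfrak g$. Give the vectors in $I$ degree $1$, the others degree $0$, and the dual vectors the opposite degrees. All components of $\mu$ and $r$ have degree $\ge0$, and $w$ has degree $2$. Tensor products, permutations and contractions respect degrees. But $\mathrm{End}(\mathfrak g)$ and $\mathrm{Hom}(\mathfrak g\otimes\mathfrak g,\mathfrak g)$ have no components of degree $\ge2$. Hence any tensor of these two types built from $\mu$, $r$ and at least one $w$ is zero.

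Identify $U(\mathfrak d)$ with $S(\mathfrak g\oplus\mathfrak g^*)$. Steps 1 and 2 use only the reordering of monomials, the action of $\Omega$, and operations on power series. So each coefficient of $\eta$ and $F$ is a finite sum of tensors built from $\mu$ and $r$. The automorphism $\alpha$ replaces $r$ by $r+hw$ in these formulas. Consequently every term of $v-1$ and of $\alpha(F)-F$ contains $w$.

It follows that $v$ acts as the identity on $V$ and $V^*$, that $kQ_0k^{-1}=Q_0$ on $V$, and that $B\alpha(\tau_0)=B\tau_0$. Thus $u$ acts as $k$ on $V$ and $V^*$. This gives the second part of (4.6), and also
$$B\tau_0u^{\otimes3}=B\alpha(\tau_0)k^{\otimes3}=Bk^{\otimes3}\tau_0=B\tau_0.$$

*Step 4.* By Proposition 7, $\ell(V)$ is a quantum Lie algebra satisfying (4.3). The $q$-linear map $j_0(a)=u^{-1}\tilde a$ of $V$ satisfies $j_0(xa)=\omega(x)j_0(a)$. Its square is $U$-linear and $\equiv1$. Apply Lemma 3 with $j=j_0(j_0^2)^{-1/2}$, and then Lemma 2.

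*Proof of (b).* By the Whitehead lemmas, every quantization has the form of section 4.4, and every deformation of the adjoint module is isomorphic to $V$ [K, Ch. XVIII].

We may choose $u$ grouplike. Indeed, $W=(u\otimes u)^{-1}\Delta(u)$ commutes with $\Delta(U)$. If $W=1+h^nt+\dots$, then $t$ is invariant, and it is a cocycle by coassociativity. Since $(\Lambda^2\mathfrak g)^{\mathfrak g}=0$, we have $t=\partial z$ with $z$ central. Replacing $u$ by $u(1-h^nz)$ removes this term, and we iterate.

Now $\ell(V)$ is a quantum Lie algebra, and every quantum Lie algebra equals $\ell y(V)$ for some module map $y$. It remains to check (4.5).

Using the Killing form, put $t(a,b,c)=(y(a)b,c)$. An invariant trilinear form on $\mathfrak g$ is a sum of such forms on the simple ideals. On a simple ideal these are spanned by $([a,b],c)$ and, for $\mathfrak{sl}_n$ with $n\ge3$, by $\mathrm{tr}(abc+bac)$. So $t$ is cyclically symmetric, and
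$$(y(b)a,c)=t(b,a,c)=t(a,c,b)=(S_0(y(a))b,c).\qquad\square$$

*Remark.* The $q$-conjugation of [DH] differs from $-\tilde S$ by the map $X_\alpha\mapsto q^{-\rho\cdot\alpha}X_\alpha$, $H_i\mapsto H_i$, which is an automorphism of the bracket. Part (b) therefore contains the theorem of [DH] and its extension to all simple $\mathfrak g$ in [DG].

## 5 Explicit examples

### 5.1 Lie bialgebras without a quantum Lie algebra

Regard $\Gamma$ as an element of $\mathfrak g\otimes\mathrm{End}(\mathfrak g)$ and take the trace in (2.1). We find that
$$x\mapsto\delta(x)'\ \mathrm{tr}\,\mathrm{ad}\,\delta(x)''\tag{5.1}$$
must be an inner derivation. This is the vanishing of the first scalar Atiyah class, see [H].

For the classical limit of (3.1) we have $\delta(x_\pm)=\pm z\wedge x_\pm$, and (5.1) sends $x_\pm$ to $\mp2x_\pm$. An inner derivation multiplies $x_+$ and $x_-$ by the same scalar. By Theorem 5, no quantization of this Lie bialgebra contains a quantum Lie algebra.

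### 5.2 The affine Lie algebra $\mathfrak{gl}_n\ltimes\mathbb C^n$

Realize $\mathfrak g=\mathfrak{gl}_n\ltimes\mathbb C^n$ as the parabolic subalgebra of $\mathfrak{pgl}_{n+1}$ given by matrices with zero last row. Restrict to it the standard cobracket defined by $\sum_{i<j\le n+1}E_{ij}\wedge E_{ji}$.

Let $z$ be the identity of $\mathfrak{gl}_n$, let $E_i$ be the standard basis of $\mathbb C^n$, and let $r_0=\sum_{i<j\le n}E_{ij}\wedge E_{ji}$. Then $\delta(x)=x\cdot r_0+\delta_1(x)$, where for $A\in\mathfrak{gl}_n$ and $v\in\mathbb C^n$
$$\delta_1(A)=0,\qquad\delta_1(v)=v\wedge z+\sum E_i\wedge vE_i^t.$$

**Theorem 9.** *Let $n\ge2$. Then $U_h(\mathfrak g)$ contains a quantum Lie algebra, but no quantum Lie algebra in any quantization of $\mathfrak g$ is $q$-antisymmetric for any $q$-conjugation.*

*Proof.* *Existence.* Put $\Gamma(a)=r_0'\otimes[a,r_0'']+\Gamma_1(a)$, where
$$\Gamma_1(A)=\sum E_{ij}\otimes(AE_{ji}+E_{ji}A),$$
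$$\Gamma_1(v)=\sum\big(vE_i^t\otimes E_i+2E_i\otimes vE_i^t\big)-z\otimes v.$$
Then $\Gamma-\Gamma^T=\delta$. It suffices to check (2.1) for the pair $\Gamma_1,\delta_1$. For $x\in\mathfrak{gl}_n$ both sides vanish, since $\Gamma_1$ is $\mathfrak{gl}_n$-equivariant. For $x=v$ and $a=A$ both sides equal
$$z\otimes Av+\sum\big(E_i\otimes[vE_i^t,A]+vE_i^t\otimes AE_i\big).$$
For $x,a\in\mathbb C^n$ both sides equal $x\otimes a+a\otimes x$. Theorem 5 applies.

*Uniqueness at first order.* We claim that every $\mathfrak g$-linear map $y:\mathfrak g\to S^k\mathfrak g$ with $k\ge2$ is zero. The element $y(A)$ commutes with $z$, so it is a polynomial on $\mathfrak{gl}_n$ via the trace form. A vector $v$ sends such a polynomial $f$ to $-(\mathrm{grad}f)v$. From
$$v\cdot y(A)=-y(Av)=(Av)\cdot y(z)$$
we get $\mathrm{grad}\,y(A)=GA$, where $G=\mathrm{grad}\,y(z)$.

Symmetry of the Hessian of $y(A)$ for all $A$ gives $Y\,dG(X)=X\,dG(Y)$ for all matrices $X,Y$. Taking $Y=1$ yields $dG(X)=X\,dG(1)$, and then $[Y,X]\,dG(1)=0$. Since $n\ge2$, we get $dG=0$. As $G$ is homogeneous of positive degree, $G=0$. Hence $y=0$.

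Now let $L$ be any quantum Lie algebra in any quantization. Modulo $h$, the map $\Gamma_L$ solves (2.1) and satisfies $\Gamma_L-\Gamma_L^T=\delta$. Its values are cocycles by coassociativity. So $\Gamma_L-\Gamma$ is a $\mathfrak g$-linear map into the symmetric cocycles in $\ker\epsilon\otimes\ker\epsilon$. These form a module isomorphic to $\bigoplus_{k\ge2}S^k\mathfrak g$. By the claim, $\Gamma_L\equiv\Gamma$.

*The obstruction.* Suppose that (4.2) holds. In a basis fixed by the $q$-conjugation, the structure constants of $\{a,b\}=\frac12(a\circ b-b\circ a)$ are even in $h$. So $\{\,,\}$ satisfies the Jacobi identity modulo $h^2$.

By (4.4), $ab-ba=\{a,b\}+hD(a,b)$, where $D$ is the antisymmetric part of $(\Gamma_L(a)'\circ b)\,\Gamma_L(a)''$. Let $\kappa$ be $\pi D$ modulo $h$. The Jacobi identity for commutators in $U$ now gives
$$\sum_{\rm cyclic}\big(\kappa(a,[b,c])+[a,\kappa(b,c)]\big)=0.\tag{5.2}$$

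Since $\Gamma_L\equiv\Gamma$, the map $\kappa$ is the antisymmetric part of $\frac12[[\Gamma(a)',b],\Gamma(a)'']$. The term coming from $r_0$ is symmetric in $a,b$. Using $\sum E_{ij}XE_{ji}=\mathrm{tr}(X)z$, the term coming from $\Gamma_1$ at $(A,B)$ is
$$\mathrm{tr}(AB)z-\tfrac n2(AB+BA)+\mathrm{tr}(B)A-\mathrm{tr}(A)B.$$
Hence $\kappa(A,B)=\mathrm{tr}(B)A-\mathrm{tr}(A)B$. For traceless $A,B$, the left side of (5.2) at $(z,A,B)$ is $n[A,B]$. This is not always zero, a contradiction. $\square$

## 6 Discussion

The existence of a quantum Lie algebra in $U_h(\mathfrak g)$ is decided by the classical linear equation (2.1). Whenever one exists, Lemma 2 equips an $\tilde S$-invariant one with a $q$-antisymmetric product in the abstract sense of [DG]. The theorem of [DH] asserts more, namely that the adjoint action itself has this symmetry. That assertion extends to all coboundary Lie bialgebras, and it fails for $\mathfrak{gl}_n\ltimes\mathbb C^n$.

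Two questions are not settled here.

- Which non-coboundary Lie bialgebras have a $q$-antisymmetric quantum Lie algebra? The first example of section 3 has one, so the hypothesis of Theorem 8(a) is not necessary.
- For non-semisimple $\mathfrak g$, which quantizations other than $U_h(\mathfrak g)$ contain a quantum Lie algebra? For these we have shown only that (2.1) is necessary.
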